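\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the Cartier--Milnor--Moore--Quillen theorem\\
for dendriform bialgebras and brace algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\prim}{\operatorname{Prim}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Chapoton and Ronco says that brace algebras and connected
dendriform bialgebras form equivalent categories. We give a short,
self-contained proof over any field. The braces of a dendriform algebra are
defined by one rule for moving a letter across a word. This rule makes the
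evaluation of words respect both dendriform products, and the brace relations
and the universal property of the enveloping algebra follow at once. The proof
uses no free dendriform algebra, no trees, no operads and no idempotents.
\end{abstract}

\noindent AMS classification: 16T10, 17A30, 18M70

\noindent Keywords: dendriform algebra, brace algebra, tensor coalgebra

\section*{Introduction}

The subject of this note is a non-cocommutative counterpart of the
correspondence between Lie algebras and their enveloping algebras. On one side
are the brace algebras of Kadeishvili \cite{K}, Getzler \cite{G}, and
Gerstenhaber and Voronov \cite{GV}. On the other are the dendriform algebras of
Loday \cite{L1}. Ronco \cite{R1} found brace operations on every dendriform
algebra, and showed that they preserve the primitive elements of a dendriform
bialgebra. Chapoton \cite{C} and Ronco \cite{R2} then proved that the enveloping
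functor $\widetilde{\UU}$ is an equivalence from brace algebras to connected
dendriform bialgebras, with quasi-inverse $\prim$.

These proofs go through the free dendriform algebra. Chapoton starts from the
results of \cite{R1} and obtains the coproduct of $\widetilde{\UU}(B)$ from that
of planar binary trees. He controls the size of $\widetilde{\UU}(B)$ by passing
to the associated graded algebra, which requires shuffle computations in a left
ideal of the dendriform operad. Ronco uses an Eulerian idempotent and the
description of the free dendriform algebra in terms of the free brace algebra;
see also \cite[\S2]{BR}. The later accounts \cite{L2,LR2} place the result in
the theory of triples of operads, whose hypotheses again concern free algebras.

We work only with words. For elements $y_i$ of a dendriform algebra, write
$[y_1\cdots y_n]$ for $(\cdots(y_1\succ y_2)\cdots)\succ y_n$. We define the
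braces by the rule
\[
x\prec[w]=\sum_{w=w'w''}[w']\succ x\{w''\}.
\]
A two-line induction then shows that the evaluation $w\mapsto[w]$ respects
$\prec$ and $\succ$, before any relation between the braces is known
(Lemma~\ref{eval}). This lemma yields the brace relations. It also shows that
the tensor coalgebra of a brace algebra $B$ has the universal property of
$\widetilde{\UU}(B)$. So there is no quotient to analyse, and the injectivity of
$B\to\widetilde{\UU}(B)$ is automatic. The results of \cite{R1} that are needed
are proved along the way.

Several ingredients are known, and our contribution is the shorter route through
them. The product on words comes from Getzler and Jones \cite{GJ} and from
\cite{GV}. Its dendriform splitting appears in \cite{R2,LR2} and in Foissy's
\cite[Theorem~13]{F2}. The closest precedent for our method is due to Loday and
Ronco \cite{LR1,LR2}. They define multibraces on 2-associative and dipterous
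algebras by a recursion over pairs of multi-indices, and deduce their relations
from associativity. The rule above is a one-sided form of that idea, with a
single sum. The coalgebra map $w\mapsto[w]$ on words in primitive elements is
already central in \cite{C,R2}, and the leading-term argument that we use for
its bijectivity is standard; compare \cite{F1}. Finally, Oudom and Guin
\cite{OG} also construct a product on a coalgebra first and recognize an
enveloping algebra afterwards, in the pre-Lie case.

\medskip

Section~1 fixes the definitions. Section~2 makes the words over a brace algebra
into a dendriform bialgebra. Section~3 treats the braces of a dendriform algebra
and the primitive elements. Section~4 identifies the enveloping algebra, and
Section~5 proves the equivalence.

\section{Reminders on dendriform and brace algebras}

The definitions below are those of \cite{C}, in a notation suited to words. The
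ground field $\kk$ is arbitrary. Coproducts are written
$\Delta(h)=h'\otimes h''$ and their iterates $h'\otimes h''\otimes h'''$, with
summation understood and the trivial terms included.

\subsection{Dendriform algebras and bialgebras}

Let $D$ be a vector space with two bilinear products $\prec$ and $\succ$, and
let $*$ be their sum. On $\widetilde D=\kk1\oplus D$ we put $1*1=1$ and
\[
1\succ a=a\prec1=a,\qquad 1\prec a=a\succ 1=0\qquad(a\in D).
\]
We call $D$ a \emph{dendriform algebra} if
\begin{equation}\label{dend}
(a*b)\succ c=a\succ(b\succ c),\quad
(a\succ b)\prec c=a\succ(b\prec c),\quad
(a\prec b)\prec c=a\prec(b*c).
\end{equation}
The sum of these identities is the associativity of $(a,b,c)$ for $*$. Thus $D$
is a unital bimodule over $(\widetilde D,*)$, with left action $\succ$ and right
action $\prec$.

Suppose that $H=\kk1\oplus H^+$ has a coassociative coproduct $\Delta$, with
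$\Delta(1)=1\otimes1$ and with the projection on $\kk1$ as counit. For
$h\in H^+$, set
\[
\rho(h)=\Delta(h)-h\otimes1\in H\otimes H^+ .
\]
Two products $\prec,\succ$ on $H^+$ extend to tensors by
$(a\otimes b)\diamond(c\otimes d)=(a*c)\otimes(b\diamond d)$, where $\diamond$
is any of $\prec,\succ,*$, whenever $b\diamond d$ is defined.

\begin{defi}
$H$ is a \emph{dendriform bialgebra} if $H^+$ is a dendriform algebra and, for
$a,b\in H^+$,
\begin{equation}\label{comp}
\rho(a\succ b)=\Delta(a)\succ\rho(b),\qquad
\rho(a\prec b)=\rho(a)\prec\Delta(b).
\end{equation}
\end{defi}

This is the definition of \cite[\S3.1]{C}, with the vanishing terms left out.
The right-hand sides of \eqref{comp} add up to
$\Delta(a)*\Delta(b)-(a*b)\otimes1$. Hence \eqref{comp} for a pair $(a,b)$
implies $\Delta(a*b)=\Delta(a)*\Delta(b)$, whether or not \eqref{dend} holds.

Let $\overline\Delta(h)=\rho(h)-1\otimes h$. Its kernel in $H^+$ is the space
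$\prim(H)$ of primitive elements. Let $\delta_n:H^+\to(H^+)^{\otimes n}$ be its
iterates, with $\delta_1=\mathrm{id}$ and $\delta_2=\overline\Delta$. We call $H$
\emph{connected} if each element of $H^+$ is killed by some $\delta_n$. This is
the usual reformulation of the condition that the coradical be $\kk1$ and the
coradical filtration exhaustive \cite[Appendix~B]{Q}.

\subsection{Brace algebras}

Let $T(V)=\kk1\oplus T^+(V)$ be the tensor coalgebra of a vector space $V$,
spanned by the words with letters in $V$. Its coproduct $w'\otimes w''$ is the
sum over all cuts $w=w'w''$. It is connected, and its primitive part is $V$.
Throughout, $u,v,w$ are words and $x,y$ are letters. Juxtaposition means
concatenation and takes precedence over the other products.

A \emph{system of braces} on $V$ is a linear map $V\otimes T(V)\to V$, written
$x\otimes w\mapsto x\{w\}$, such that $x\{1\}=x$. It defines a product on $T(V)$
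with unit $1$:
\begin{equation}\label{star}
x_1\cdots x_n*w=\sum w_0\;x_1\{w_1\}\;w_2\;\cdots\;x_n\{w_{2n-1}\}\;w_{2n},
\end{equation}
summed over the factorizations $w=w_0w_1\cdots w_{2n}$ into possibly empty
words. The relations of \cite[\S2.2]{C} then read as follows.

\begin{defi}
A \emph{brace algebra} is a vector space with a system of braces such that
\begin{equation}\label{brace}
x\{u\}\{w\}=x\{u*w\}.
\end{equation}
\end{defi}

\section{The bialgebra of words}

In this section we split the product \eqref{star} in two, and check that a brace
algebra gives a dendriform bialgebra. Here and in Section~3, all inductions are
on the total length of the words involved.

Let $V$ carry any system of braces. For nonempty words $u=x_1\cdots x_n$ and
$w$, let $u\prec w$ be the part of \eqref{star} in which $w_{2n}$ is empty, and
let $u\succ w$ be the rest. Reading off the last letter gives
\begin{equation}\label{split}
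u\succ wy=(u*w)\,y,\qquad ux\prec w=(u*w')\,x\{w''\}.
\end{equation}
By the conventions on $1$, these formulas also hold when $u$ or $w$ is empty.

\begin{lemm}\label{delta}
For any system of braces, $T(V)$ satisfies \eqref{comp}, and
$\Delta(u*w)=\Delta(u)*\Delta(w)$.
\end{lemm}

\begin{proof}
The second assertion is trivial if a word is empty, and otherwise follows from
\eqref{comp} for the same pair. We may therefore assume it for shorter pairs.
Since $\rho(tx)=t'\otimes t''x$ for every $t\in T(V)$, formulas \eqref{split}
give
\begin{align*}
\rho(u\succ wy)&=(u'*w')\otimes(u''*w'')\,y=\Delta(u)\succ\rho(wy),\\
\rho(ux\prec w)&=(u'*w')\otimes(u''*w'')\,x\{w'''\}=\rho(ux)\prec\Delta(w).
\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{words}
If $B$ is a brace algebra, then $T(B)$ is a connected dendriform bialgebra.
\end{prop}

\begin{proof}
It remains to prove \eqref{dend}. By induction, we may assume that $*$ is
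associative on shorter triples. By \eqref{split}, and by Lemma~\ref{delta} for
the last entry, the two sides of the three axioms are
\begin{align*}
(u*v)\succ wx&=((u*v)*w)\,x,
& u\succ(v\succ wx)&=(u*(v*w))\,x,\\
(u\succ vx)\prec w&=((u*v)*w')\,x\{w''\},
& u\succ(vx\prec w)&=(u*(v*w'))\,x\{w''\},\\
(ux\prec v)\prec w&=((u*v')*w')\,x\{v''\}\{w''\},
& ux\prec(v*w)&=(u*(v'*w'))\,x\{v''*w''\}.
\end{align*}
They agree in each row by the induction hypothesis, together with \eqref{brace}
in the third row.
\end{proof}

\section{The braces of a dendriform algebra}

We now go in the other direction. We define braces on a dendriform algebra,
prove the brace relations, and show that the braces preserve primitive elements.

\subsection{Evaluation of words}

Let $D$ be a dendriform algebra. The \emph{evaluation} $T(D)\to\widetilde D$ is
the linear map given by
\[
[1]=1,\qquad [wy]=[w]\succ y .
\]
We define a system of braces on $D$ by requiring that
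\begin{equation}\label{rule}
x\prec[w]=[w']\succ x\{w''\}.
\end{equation}
On the right, the term with $w'$ empty is $x\{w\}$, and the other terms involve
braces with shorter words. So \eqref{rule} has exactly one solution, and
dendriform morphisms preserve these braces. For example, $x\{1\}=x$ and
$x\{y\}=x\prec y-y\succ x$.

These braces give $T(D)$ the products \eqref{split}. Below, products inside
square or curly brackets are those of $T(D)$, and the others are those of
$\widetilde D$.

\begin{lemm}\label{eval}
The evaluation $T(D)\to\widetilde D$ respects $\prec$ and $\succ$, and hence $*$.
\end{lemm}

\begin{proof}
This is clear if one of the two words is empty. Assuming it for shorter pairs,
we get from \eqref{split}, \eqref{dend} and \eqref{rule}
\begin{align*}
[u\succ wy]&=([u]*[w])\succ y=[u]\succ([w]\succ y)=[u]\succ[wy],\\
[ux\prec w]&=([u]*[w'])\succ x\{w''\}=[u]\succ(x\prec[w])=[ux]\prec[w].
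\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{isbrace}
The operations \eqref{rule} make $D$ a brace algebra.
\end{prop}

\begin{proof}
We expand both sides of $(x\prec[u])\prec[w]=x\prec([u]*[w])$ by \eqref{rule},
using \eqref{dend} on the left and Lemmas \ref{delta} and~\ref{eval} on the
right:
\begin{align*}
(x\prec[u])\prec[w]&=[u']\succ(x\{u''\}\prec[w])
   =([u']*[w'])\succ x\{u''\}\{w''\},\\
x\prec([u]*[w])&=x\prec[u*w]=([u']*[w'])\succ x\{u''*w''\}.
\end{align*}
By induction, the terms in which $u'$ or $w'$ is nonempty agree. The remaining
terms give \eqref{brace}.
\end{proof}

\subsection{The closed formula}

The next lemma only serves to check that our braces are the usual ones. Put
$\sigma(1)=1$ and $\sigma(yw)=-y\prec\sigma(w)$, so that
$\sigma(y_1\cdots y_n)=(-1)^n\,y_1\prec(y_2\prec(\cdots\prec y_n))$.

\begin{lemm}
We have $x\{w\}=\sigma(w')\succ x\prec[w'']$.
\end{lemm}

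\begin{proof}
Let $Z(w)=\sigma(w')*[w'']$. For $n\geq1$, splitting $*$ into $\prec$ and
$\succ$ and using \eqref{dend} gives
\[
Z(y_1\cdots y_n)=-y_1\prec Z(y_2\cdots y_n)+Z(y_1\cdots y_{n-1})\succ y_n .
\]
As $Z(1)=1$, we get $Z(y)=0$, and then $Z(w)=0$ for all nonempty $w$ (an
identity due to Ronco \cite{R1}). By \eqref{rule},
$\sigma(w')\succ(x\prec[w''])=Z(w')\succ x\{w''\}=x\{w\}$.
\end{proof}

This is the formula used in \cite{C}.\footnote{References to \cite{C} follow the
arXiv text. The display in its \S2.3 has an extra overall minus sign. Our sign
is the one required in its \S2.4 and used in its \S2.6.}

\subsection{Primitive elements}

\begin{prop}\label{prim}
Let $H$ be a dendriform bialgebra and $P=\prim(H)$. Then the evaluation
$T(P)\to H$ is a morphism of coalgebras, and $P$ is a brace subalgebra of $H^+$.
\end{prop}

\begin{proof}
For $x\in P$ we have $\rho(x)=1\otimes x$. So \eqref{comp} gives, for all
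$h\in H$,
\begin{equation}\label{rhop}
\rho(h\succ x)=h'\otimes(h''\succ x),\qquad
\rho(x\prec h)=h'\otimes(x\prec h'').
\end{equation}
By the first formula and induction, $\Delta([w])=[w']\otimes[w'']$ for every
word $w$ with letters in $P$. This proves the first assertion.

Now apply $\rho$ to \eqref{rule}, with $x$ and the letters of $w$ in $P$. By the
second formula, the left side becomes
\[
[w']\otimes(x\prec[w''])=[w']\otimes([w'']\succ x\{w'''\}).
\]
By induction, $x\{v\}$ is primitive for every final segment $v$ shorter than
$w$. By the first formula, the terms on the right of \eqref{rule} other than
$x\{w\}$ therefore produce exactly those terms of this sum in which $w'''$ is
shorter than $w$. What remains is $\rho(x\{w\})=1\otimes x\{w\}$, that is,
$x\{w\}\in P$.
\end{proof}

\section{The enveloping dendriform algebra}

In \cite{C}, the functor $\UU$ is the left adjoint of the functor from
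dendriform algebras to brace algebras. The unital algebra
$\widetilde{\UU}(B)=\kk1\oplus\UU(B)$ is given a dendriform bialgebra structure
in which the image of $B$ is primitive. We show that this object is $T(B)$. The
argument also proves that the adjoint and the coproduct exist.

\begin{prop}\label{univ}
Let $B$ be a brace algebra.
\begin{enumerate}
\item The inclusion $B\to T^+(B)$ is a morphism of brace algebras.
\item Every brace morphism $f$ from $B$ to a dendriform algebra $D$ extends
uniquely to a dendriform morphism $T^+(B)\to D$, namely
$x_1\cdots x_n\mapsto[f(x_1)\cdots f(x_n)]$.
\item Deconcatenation is the only coproduct making $T(B)$ a dendriform bialgebra
in which $B$ is primitive.
\end{enumerate}
Thus $\widetilde{\UU}(B)=T(B)$ as dendriform bialgebras, naturally in $B$.
\end{prop}

\begin{proof}
By \eqref{split} we have $w\succ y=wy$. So a word with letters in $B$, evaluated
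in $T(B)$, is equal to itself. In particular $B$ generates $T^+(B)$.

(1) By \eqref{split} again, $x\prec w=w'\succ x\{w''\}$. The braces of $B$ thus
satisfy the recursion \eqref{rule} which defines those of $T^+(B)$.

(2) The map $T(f):T(B)\to T(D)$ respects $\prec$ and $\succ$, because these are
defined from the braces. So does the evaluation, by Lemma~\ref{eval}. Their
composite is the required extension. It is unique because $B$ generates.

(3) For any such coproduct, Proposition~\ref{prim} gives
$\Delta(w)=\Delta([w])=[w']\otimes[w'']$, which is deconcatenation.
\end{proof}

Two special cases are worth noting. If $x\{w\}=0$ for all nonempty $w$, then
\eqref{star} is the shuffle product. If $B$ is the free brace algebra on $V$,
then $T^+(B)$ is the free dendriform algebra on $V$, since adjoints compose.
These facts, which enter the earlier proofs, are here consequences.

\section{An equivalence of categories}

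It remains to recover a connected dendriform bialgebra from its primitive
elements.

\begin{prop}\label{iso}
Let $H$ be a connected dendriform bialgebra and $P=\prim(H)$. The evaluation
$T(P)\to H$ is an isomorphism of dendriform bialgebras, natural in $H$.
\end{prop}

\begin{proof}
By Propositions \ref{prim} and~\ref{univ}, the evaluation is a morphism of
dendriform bialgebras, and it is clearly natural. As it is a coalgebra morphism
which is the identity on $P$, we have, for $t\in P^{\otimes m}$ with $m\geq1$,
\[
\delta_m([t])=t,\qquad \delta_n([t])=0\quad(n>m).
\]
If $t\in T^+(P)$ is nonzero, with top component $t_m$, then
$\delta_m([t])=t_m\neq0$. So the evaluation is injective.

For surjectivity, take $h\in H^+$ with $\delta_{n+1}(h)=0$ and argue by
induction on $n$. If $n=0$, then $h=0$. Otherwise let $t=\delta_n(h)$. By
coassociativity, $\overline\Delta$ applied to any one factor of $t$ gives
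$\delta_{n+1}(h)=0$. Hence $t\in P^{\otimes n}$, and $\delta_n(h-[t])=0$. By
induction $h-[t]$ lies in the image, and so does $h$.
\end{proof}

By Propositions \ref{words} and~\ref{univ}, $\widetilde{\UU}(B)=T(B)$ is a
connected dendriform bialgebra, and its primitive part is $B$ with its original
braces. By Propositions \ref{isbrace}, \ref{prim} and~\ref{iso}, $\prim$ is a
functor to brace algebras, and $\widetilde{\UU}(\prim(H))\simeq H$ for connected
$H$. Both identifications are natural, so we have proved the following.

\begin{theo}[Chapoton \cite{C}, Ronco \cite{R2}]
Over any field, $\widetilde{\UU}$ and $\prim$ are mutually quasi-inverse
equivalences between the category of brace algebras and the category of
connected dendriform bialgebras.
\end{theo}

\end{document}
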